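# The parabolic Monge–Ampère equation on almost Hermitian manifolds with singular initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chu proved that the parabolic Monge–Ampère equation on a compact almost Hermitian manifold has a global convergent solution for smooth, strictly $\omega$-plurisubharmonic initial data. We find the optimal class of initial data: a classical solution exists if and only if all Lelong numbers vanish, and it is then unique. From an arbitrary $\omega$-plurisubharmonic function, the flow becomes smooth after a time that we determine within a factor of 2, and exactly in real dimension four. It converges exponentially, with constants independent of the initial data. In the integrable case such results rest on Kołodziej's $L^p$ estimate. We show that this estimate fails on an almost complex six-manifold, and we replace it by an explicit barrier.

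## 1. Introduction

Let $(M,J,\omega)$ be a compact connected almost Hermitian manifold of real dimension $2n$, and let $F\in C^\infty(M)$. Put
$$\omega_u=\omega+i\partial\bar\partial u,\qquad \mathrm{MA}(u)=\omega_u^n/\omega^n,\qquad \mathcal H=\{u\in C^\infty(M):\omega_u>0\}.$$
We study the flow
$$\dot\varphi=\log \mathrm{MA}(\varphi)-F,\qquad \varphi_t\in\mathcal H. \tag{1.1}$$
Let PSH be the set of $\omega$-plurisubharmonic functions (see §2). The largest Lelong number and the Arnold multiplicity of $u\in\mathrm{PSH}$ are
$$\nu(u)=\sup_{x\in M}\liminf_{y\to x}\frac{u(y)}{\log d(x,y)},\qquad \lambda(u)=\inf\{t>0:e^{-u/t}\in L^1\}.$$

### Known results

Chu, Tosatti and Weinkove [CTW] proved that for every smooth $F$ there are $\varphi_\infty\in\mathcal H$ and $b\in\mathbb R$ with $\mathrm{MA}(\varphi_\infty)=e^{F+b}$. Chu [C1] proved that for $u\in\mathcal H$, equation (1.1) has a unique smooth solution $S_tu$, $t\ge0$, starting at $u$, and that it converges to $\varphi_\infty$ modulo constants. His estimates depend on derivatives of $u$ and on a lower bound for $\omega_u$. Zheng [Z] treated the related Chern–Ricci flow, also for smooth data. I know of no result for singular data when $J$ is not integrable.

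For integrable $J$, data with $\nu(u)=0$ are smoothed instantly and the solution is unique. This is due to Guedj–Zeriahi [GZ] and Di Nezza–Lu [DL] on Kähler manifolds, and to Tô [T] on Hermitian manifolds. On Kähler manifolds the smoothing time of general data is $\lambda(u)$; see [GZ, DGL] and the discussion in [Q]. On Hermitian manifolds, Dang [D] proved that singularities persist for $t<\lambda(u)/n$.

### New results

In Theorems A–C, $J$ is arbitrary.

**Theorem A.** *Let $u\in\mathrm{PSH}$. Equation (1.1) has a smooth solution on some $M\times(0,T)$ with $\varphi_t\to u$ in $L^1$ as $t\to0$ if and only if $\nu(u)=0$. The solution is then unique and exists for all time. It tends to $u$ pointwise, and uniformly if $u$ is continuous.*

**Theorem B.** *Every $u\in\mathrm{PSH}$ is a decreasing limit of functions $u_j\in\mathcal H$, and $S_tu:=\lim S_tu_j\in \mathrm{PSH}$ does not depend on the sequence. Let $\tau(u)=\inf\{t>0:S_tu\text{ is bounded}\}$.*

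1. *$S_tu$ is a smooth solution of (1.1) for $t>\tau(u)$, and*
$$\frac{\nu(u)}{2n}\le\lambda(u)\le\tau(u)\le\min\Big\{\frac{\nu(u)}2,\ 2\lambda(u)\Big\}.$$
2. *If $n=2$, or if $J$ is integrable, then $\tau(u)=\lambda(u)$.*
3. *If $\nu(u)=0$ and $v_j\in\mathrm{PSH}$ tend to $u$ in $L^1$, then $S_tv_j\to S_tu$ in $C^\infty_{\rm loc}(M\times(0,\infty))$.*

The bound $\nu(u)/2$ is attained on any product $\mathbb P^1\times M'$ by functions pulled back from $\mathbb P^1$, since these have $\lambda=\nu/2$.

**Theorem C.** *There are $t_0,\eta,C_k>0$, depending only on $(M,J,\omega,F)$, such that every $u\in\mathrm{PSH}$ satisfies, for some constant $c(u)$,*
$$\|S_tu-\varphi_\infty-bt-c(u)\|_{C^k}\le C_ke^{-\eta t}\qquad(t\ge t_0,\ k\ge0).$$

The proofs in [GZ, DL, T] use Kołodziej's $L^p$ theory [K]. The relevant consequence of that theory is
$$\inf_{\varphi\in\mathcal H}\|\mathrm{MA}(\varphi)\|_{L^p(\{\varphi\le\min\varphi+1\})}>0. \tag{K$_p$}$$

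**Theorem D.** *(K$_2$) always holds. If $n=2$ or $J$ is integrable, (K$_p$) holds for all $p>1$. There is a compact almost Hermitian manifold with $n=3$ on which $\inf_{\mathcal H}\|\mathrm{MA}(\varphi)\|_{L^p(M)}=0$ for some $p>1$.*

Whether $\tau=\lambda$ for non-integrable $J$ and $n\ge3$ is left open.

## 2. Plurisubharmonic functions

Constants $C,c>0$ depend only on $(M,J,\omega,F)$ and on the parameters named in each statement. Extend the metric $g$ complex bilinearly. For a $(1,0)$-vector $e$ put $Hu(e)=\partial\bar\partial u(e,\bar e)$. In any real coordinates,
$$Hu(e)=D^2u(e,\bar e)+Du\cdot\beta(x,e), \tag{2.1}$$
where $\beta$ is $\mathbb R^{2n}$-valued, smooth in $x$, and a Hermitian quadratic form in $e$.

We use the viscosity definition, following [HL]. An upper semicontinuous $u:M\to[-\infty,\infty)$, $u\not\equiv-\infty$, belongs to PSH if $\omega_q(x)\ge0$ whenever a $C^2$ function $q$ touches $u$ from above at $x$. This class is closed under maxima and under decreasing limits other than $-\infty$.

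Let $P_s$ be the heat semigroup of $\mathrm{tr}_\omega i\partial\bar\partial$. The maximum principle gives $u\le P_sh+ns$ for smooth $h\ge u$, so $u\le P_su+ns$. Since the heat kernel is smooth and positive, this has three consequences.

* $u\in L^1$, and $P_su\to u$ pointwise as $s\to0$.
* Inequalities in PSH that hold almost everywhere on an open set hold everywhere on it.
* (Hartogs' lemma.) If $v_j\to u$ in $L^1$ within PSH and $h>u$ is continuous, then $v_j<h$ for large $j$.

Consider the growth condition
$$\sup_{B(x,r)}u\ge\nu\log r-K\qquad(x\in M,\ 0<r\le1). \tag{2.2}$$

**Lemma 2.1.** *(a) There are $\nu_0,K_0>0$ such that (2.2) holds with these constants for all $u\in\mathrm{PSH}$ with $\sup u=0$.*

*(b) If $\nu>\nu(u)$, there is $K$ such that (2.2) holds for all elements of PSH in an $L^1$-neighbourhood of $u$.*

*Proof.* Let $d=d(x,\cdot)$ and $e=(\nabla d-iJ\nabla d)/\sqrt2$. For small $d>0$,
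$$H(\log d)(e)=O(1/d),\qquad Hd(e)=\frac1{2d}+O(1).$$
Put $\phi(r)=\log r-Ar$, a variant of Chirka's function. For $A$ large and $r_0<1/A$ small, $H\phi(d)(e)\le0$ and $Hd(e)>1$ on $0<d\le r_0$. Hence for $a\ge0$ the function $u+d-a\phi(d)$ has no local maximum there. It follows that $m_x(r)=\max_{\bar B(x,r)}(u+d)$ is a convex increasing function of $\phi(r)$. In particular,
$$m_x(r)\ge m_x(\rho)+\frac{m_x(r_0)-m_x(\rho)}{\phi(r_0)-\phi(\rho)}\big(\phi(r)-\phi(\rho)\big)\qquad(r\le\rho<r_0). \tag{2.3}$$

(a) Here $m_x\le r_0$. By (2.3), a lower bound for $m_x(r_0/2)$ gives one for $m_x(r_0/4)$, and hence one for $m_y(r_0/2)$ when $d(x,y)\le r_0/4$. Starting at a maximum point of $u$, we get $m_x(r_0/2)\ge-C$ for all $x$. Now apply (2.3) again.

(b) Fix $x_0$ and $\nu(u)<\nu'<\nu$. There are arbitrarily small $\rho$ with $\sup_{B(x_0,\rho/2)}u>\nu'\log\rho$. This inequality and an upper bound for $\sup_Mu$ persist in an $L^1$-neighbourhood of $u$. For such a small $\rho$ and all $x\in B(x_0,\rho/2)$, the slope in (2.3) is therefore less than $\nu$. Finitely many of these balls cover $M$. ∎

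Fix finitely many charts, defined near $\bar B_4\subset\mathbb R^{2n}$, whose unit balls cover $M$. Fix a cutoff $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. Fix a radial mollifier $\theta\ge0$, supported in $B_3$ and positive on $\bar B_{5/2}$, and let $\theta_r=r^{-2n}\theta(\cdot/r)$.

Translations do not preserve plurisubharmonicity, but after a logarithmic sup-convolution they nearly do. The next lemma combines doubling of variables with Krylov's idea of shaking the coefficients [Kr].

**Lemma 2.2.** *Let $u\in\mathrm{PSH}$ with $-K\le u\le0$. Let $\gamma,r>0$ and $R=(e^{K/\gamma}-1)^{1/2}$, with $(R+3)r\le1$. In a chart put*
$$w(x)=\max_{y\in\bar B_4}\big(u(y)-\Pi(y-x)\big),\qquad\Pi(z)=\gamma\log(1+|z|^2/r^2).$$
*On $B_3$, $w$ is semiconvex and $\gamma/r$-Lipschitz, and $u(x)\le w(x)\le\max_{|y-x|\le Rr}u(y)$. For $|h|\le3r$,*
$$i\partial\bar\partial\,[w(\cdot+h)]\ge-(1+C\gamma)\omega\quad\text{on }B_2$$
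*as distributions, with $C$ independent of $K,\gamma,r$.*

*Proof.* Every maximizer satisfies $\Pi(y-x)\le K$, that is, $|y-x|\le Rr$. The first assertions follow.

Let $q$ touch $w(\cdot+h)$ from above at $x$. Let $y_0$ be a maximizer for $w(x+h)$ and put $z=y_0-x-h$. Then $Dq(x)=D\Pi(z)$. Let $A$ be the real linear map taking a fixed unitary frame at $y_0$ to the same frame at $x$, so that $|A-I|\le C|x-y_0|$. With $x'=x+A(y-y_0)$, the function
$$y\mapsto q(x')+\Pi(y-x'-h)$$
touches $u$ from above at $y_0$, with gradient $Dq(x)$. For a unit $(1,0)$-vector $e$ at $y_0$, (2.1) gives
$$0\le1+Hq(Ae)+C|D^2\Pi(z)|\,|x-y_0|^2+C|D\Pi(z)|\,|x-y_0|.$$
Since $|x-y_0|\le|z|+3r$ and $|D^k\Pi(z)|\le C\gamma(r+|z|)^{-k}$ for $k=1,2$, the last two terms are at most $C\gamma$.

This proves the inequality in the viscosity sense. By Alexandrov's theorem it holds almost everywhere. The singular part of $D^2w$ is nonnegative, so it holds as distributions. ∎

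**Lemma 2.3.** *Every $u\in\mathrm{PSH}$ is a decreasing limit of elements of $\mathcal H$.*

The local analogue is in [HLP]. The gluing below follows [BK].

*Proof.* It suffices, given a continuous $h>u$, to find $v\in\mathcal H$ with $u<v<h$. After truncating $u$ and adding a constant, assume $-K\le u\le0$. Form $w_\alpha$ in each chart.

Coordinate changes are bi-Lipschitz, so they alter $\Pi$ by at most $C\gamma$. Thus for small $r$ the smooth functions $\theta_r*w_\alpha$ differ by at most $C\gamma$ on overlaps of the balls $B_2$. For a large fixed $C_1$, the regularized maximum $v_0$, at scale $\gamma$, of the functions $\theta_r*w_\alpha+C_1\gamma\chi_\alpha$ is therefore smooth on $M$. By Lemma 2.2,
$$i\partial\bar\partial v_0\ge-(1+C\gamma)\omega,\qquad u(x)-C\gamma\le v_0(x)\le\sup_{B(x,CRr)}u+C\gamma.$$
Take $v=v_0/(1+2C\gamma)+C'(K+1)\gamma$ with $C'$ large. Since $\min(h-u)>0$, we have $u<v<h$ if first $\gamma$ and then $r$ are small. ∎

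## 3. The barrier

**Proposition 3.1.** *Let $u\in\mathcal H$, $u\le0$, satisfy (2.2), and let $T>\nu/2>0$. There are $v\in\mathcal H$ and $C=C(\nu,K,T)$ with*
$$-C\le v\le0,\qquad\mathrm{MA}(v)\ge C^{-1}e^{-u/T}.$$

*Proof.* In a chart put $M_j(x)=\max_{|y-x|\le2^{-j}}u(y)$. After enlarging $K\ge1$, we have $M_j\ge-K_j$, where $K_j=K+j\nu\log2$.

*One scale.* For $j\ge2$ apply Lemma 2.2 to $\max(u,-K_j)$, with $r=2^{-j}$ and $\gamma=K_j/\log2$. Then $R=1$ and $u\le w\le M_j$. Put
$$V_j=\chi^2\,\big(\theta_r*(w+K_j)^2\big)\in C^\infty(M).$$
For $|h|\le3r$, the function $W=w(\cdot+h)+K_j$ takes values in $[0,K_j]$. For unit $(1,0)$-fields $e$,
$$\begin{aligned}H(\chi^2W^2)(e)&=2\chi^2\big(W\,HW(e)+|eW|^2\big)+8\chi W\,\mathrm{Re}(e\chi\,\overline{eW})+W^2H(\chi^2)(e)\\&\ge\chi^2|eW|^2-Cj^2.\end{aligned}$$
Averaging in $h$ gives $\Theta_j:=i\partial\bar\partial V_j+Cj^2\omega\ge0$ and
$$\mathrm{tr}_\omega\Theta_j(x)\ge c\,r^{-2n}\int_{B(x,5r/2)}|Dw|^2\qquad(x\in B_1).$$

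Call $j$ *good* for $x\in B_1$ if $M_{j-1}(x)-M_j(x)\ge j^{-2}$. In that case $w(y)-w(x)\ge j^{-2}$ for some $y$ with $|y-x|\le2r$. By the Lipschitz bound, $w(y+h)-w(x+h)\ge j^{-2}/2$ for $|h|\le\rho:=r/(4\gamma j^2)$. Integrate $Dw$ along these segments, average in $h$, and use Cauchy–Schwarz:
$$\frac1{2j^2}\le2r\Big(\frac1{|B_\rho|}\int_{B(x,5r/2)}|Dw|^2\Big)^{1/2}.$$
Hence $\mathrm{tr}_\omega\Theta_j(x)\ge c\,4^jj^{-6n-4}$ if $j$ is good for $x$.

*Summing the scales.* Since $u$ is Lipschitz, there is $j_*$ such that no $j>j_*$ is good for any point. Let $V$ be the sum of $j^{-4}V_j$ over all charts and $2\le j\le j_*$. With constants independent of $j_*$, we have $0\le V\le C$ and $\Theta:=i\partial\bar\partial V+C_1\omega\ge0$. If $j$ is good for $x$, then, because $\nu/T<2$,
$$\mathrm{tr}_\omega\Theta(x)\ge c\,4^jj^{-6n-8}\ge c\,e^{K_j/T}.$$

Suppose $u(x)\le-K_1-1$, and let $l$ be the largest index with $u(x)\le-K_l-1$. Then
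$$\sum_{j>l}(M_{j-1}-M_j)(x)=M_l(x)-u(x)\ge1>\sum_{j\ge2}j^{-2}.$$
So some $j>l$ is good for $x$, and it satisfies $K_j>-u(x)-1$. Therefore $1+\mathrm{tr}_\omega\Theta\ge ce^{-u/T}$ on all of $M$.

Finally take $v=(V-\max V)/(2C_1)$. Then $\omega_v=\frac12(\omega+\Theta/C_1)$, so $\mathrm{MA}(v)\ge2^{-n}(1+\mathrm{tr}_\omega\Theta/C_1)$. ∎

By the maximum principle, $S_t$ is monotone on $\mathcal H$ and commutes with adding constants. Also $\min u-Ct\le S_tu\le\max u+Ct$.

**Corollary 3.2.** *Under the hypotheses of Proposition 3.1,*
$$S_tu\ge(1-t/T)u+nt\log t-Ct\qquad(0<t\le T).$$

*Proof.* As in [GZ], put $\psi_t=(1-t/T)u+(t/T)v+nt\log t-C't$. Then $\omega_{\psi_t}\ge(t/T)\omega_v$, so for large $C'$,
$$\log\mathrm{MA}(\psi_t)-F\ge n\log t-u/T-C\ge\dot\psi_t.$$
The maximum principle gives $S_tu\ge\psi_t$. ∎

## 4. Bounded data are smoothed

**Proposition 4.1.** *Let $u\in\mathcal H$ with $|u|\le K$, let $\varphi=S_tu$, and let $0<t_1<t_2$. On $M\times[t_1,t_2]$ we have $\omega_\varphi\ge c\,\omega$ and $\|\varphi\|_{C^k}\le C$, with constants depending only on $K,t_1,t_2,k$.*

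At a given point choose a $g$-unitary frame $e_i$ that diagonalizes $\omega_\varphi$, with eigenvalues $1/a_i$. Put
$$\Box h=\dot h-\sum a_iHh(e_i),\qquad\mathcal T=\sum a_i,\qquad\|\partial h\|^2=\sum a_i|e_ih|^2.$$
Then $\Box\dot\varphi=0$ and $\Box\varphi=\dot\varphi-n+\mathcal T$. With $\nabla$ the Levi-Civita connection of $g$, let
$$N_1=|\nabla\varphi|,\qquad N_2=\max_{|\xi|=1}\nabla^2\varphi(\xi,\xi).$$

Following [P1, CTW], we estimate the real Hessian directly. The next lemma replaces the case analysis of third-order terms in [CTW, C1]. We differentiate the equation in a moving frame with free parameters, in the spirit of Krylov's quasiderivatives.

**Lemma 4.2.** *Let $k\in\{1,2\}$, and if $k=2$ assume $|\nabla\varphi|\le K$. Let $h$ be smooth, with $N_k\le e^h$ near $(x_0,t_0)$ for $t\le t_0$, where $t_0>0$. Suppose equality holds at $(x_0,t_0)$ and $N:=N_k(x_0,t_0)\ge1$. Then at this point*
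$$\Box h\le C\big(\mathcal T+\mathcal T^{1/2}\|\partial h\|\big)+\frac CN\big(1+|\nabla h|^k+(k-1)\|\partial h\|^2\big).$$

*Proof.* Use normal coordinates centred at $x_0$, and extend $e_i$ to a unitary frame with uniformly bounded derivatives. We have $|\nabla^k\varphi|\le CN$ at the point; for $k=2$ this follows from $\Delta\varphi\ge-C$. Let $\xi$ be a unit vector realizing $N$, and write $V=\frac12(\xi-iJ\xi)=\sum v_je_j(0)$.

For complex numbers $c_i$ to be chosen, put $\mu_i=1+|c_i|$. Along the line $x=s\xi$ define
$$E_i(s)=e_i(s\xi)+sc_i\sum_jv_je_j(s\xi).$$
This change of frame has determinant $1+s\sum c_jv_j$. Hadamard's inequality and $\log y\le ay-1-\log a$ give
$$(\dot\varphi+F)(s\xi)+\log\Big|1+s\sum c_jv_j\Big|^2\le\sum_i\Big(a_i\big(|E_i|^2+H\varphi(E_i)\big)-1-\log a_i\Big). \tag{4.1}$$
Here the $a_i$ are frozen at $(x_0,t_0)$. Equality holds at $s=0$, so the inequality persists after taking $k$ derivatives there.

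At $s=0$ we have $E_i'=D_\xi e_i+c_iV$ and $|E_i'|+|E_i''|\le C\mu_i$. The $l$-th derivatives of $|E_i|^2$ and of $\beta(s\xi,E_i)$ are $O(\mu_i^l)$ for $l=1,2$. Also
$$\tfrac{d}{ds}D^2\varphi(E_i,\bar E_i)=D^3\varphi(\xi,e_i,\bar e_i)+2\,\mathrm{Re}\,D^2\varphi(E_i',\bar e_i),$$
$$\tfrac{d^2}{ds^2}D^2\varphi(E_i,\bar E_i)=D^4\varphi(\xi,\xi,e_i,\bar e_i)+4\,\mathrm{Re}\,D^3\varphi(\xi,E_i',\bar e_i)+2D^2\varphi(E_i',\bar E_i')+O(\mu_i|D^2\varphi|).$$
Regard $P(x,\eta)=D^k\varphi(x)(\eta,\dots,\eta)$ as a function on $\mathbb R^{4n}$, and let $Z_i=(e_i,E_i')\in\mathbb C^{4n}$. For $k=1,2$ respectively, the explicit terms above are exactly $D^2P(Z_i,\bar Z_i)$ at $(0,\xi)$. Put
$$\mathcal LP=\sum a_i\big(D^2P(Z_i,\bar Z_i)+D_xP\cdot\beta(0,e_i)\big).$$
Then (4.1) yields
$$\dot P\le\mathcal LP+C\sum a_i(\mu_iN+\mu_i^k)+C\sum\mu_i^k. \tag{4.2}$$

For $k=2$, replace $P$ by $\nabla^2\varphi(\eta,\eta)=P-\Gamma_x(\eta,\eta)\cdot D\varphi$. The Christoffel symbols vanish at $0$, so this changes $\mathcal LP$ by $O(\sum a_i(N+\mu_i))$, and (4.2) still holds.

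Let $\ell=\frac k2\log g_x(\eta,\eta)+h$. Then $P\le e^\ell$, with equality at $(0,\xi,t_0)$. Since $g(\xi,V)=\frac12$,
$$Z_i\ell=k\,g(\xi,D_\xi e_i)+\tfrac k2c_i+e_ih.$$
Choose $c_i$ so that $Z_i\ell=0$. Then $\mu_i\le C(1+|e_ih|)$, and the maximum principle gives $\dot P\ge N\dot h$ and $\mathcal LP\le N\mathcal L\ell$.

The Hessian of $\log|\eta|^2$ at $\xi$, evaluated on $(W,\bar W)$, is $2g(W,\bar W)-4|g(\xi,W)|^2$. It vanishes for $W=V$. So $\mathcal L\ell$ has no term quadratic in $c_i$, and
$$\mathcal L\ell\le\sum a_i\big(Hh(e_i)+C\mu_i\big).$$
Insert this in (4.2), divide by $N$, and use $\sum a_i|e_ih|\le\mathcal T^{1/2}\|\partial h\|$. ∎

*Proof of Proposition 4.1.* By translating time, it suffices to prove the following bounds successively on $M\times[0,1]$. The time weights follow [ST, GZ].

**Step 1: if $|\varphi|\le K$, then $|\dot\varphi|\le C/t$.** We have $\Box(t\dot\varphi-\varphi+\varphi_0-nt)=-\mathrm{tr}_{\omega_\varphi}\omega_{\varphi_0}\le0$. Hence, for all $t>0$,
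$$t\dot\varphi\le\varphi-\varphi_0+nt. \tag{4.3}$$
Next, $\Box(t\dot\varphi+\varphi)\ge2\dot\varphi-n+ne^{-(\dot\varphi+F)/n}$. So $\dot\varphi\ge-C$ at a minimum of $t\dot\varphi+\varphi$ with $t>0$. This gives $t\dot\varphi\ge-C$ everywhere.

**Step 2: if $|\varphi|+|\dot\varphi|\le K$, then $N_1\le e^{C/t}$.** Put $f=e^{A(K-\varphi)}\ge1$ and $\mathcal G=\|\partial\varphi\|^2$. Until $A$ is fixed, only constants written $C_A$ depend on it. For a constant $m$, the function $h_0=(m-f)/t$ satisfies
$$t\Box h_0\ge Af\mathcal T+A^2f\mathcal G-h_0-C_A, \tag{4.4}$$
$$Ct\,\mathcal T^{1/2}\|\partial h_0\|=CAf(\mathcal T\mathcal G)^{1/2}\le\tfrac12A^2f\mathcal G+\tfrac12C^2f\mathcal T. \tag{4.5}$$

Let $m=\max(t\log^+N_1+f)$, and suppose $m>\max f$. Lemma 4.2 applies to $h_0$ at a maximum point. There $h_0=\log N$ and $t|\nabla h_0|=AfN$. For large $A$, (4.4) and (4.5) give $\mathcal T+\mathcal G\le\log N+C$. Since $\mathrm{MA}(\varphi)\le C$, we have $1/a_i\le C\mathcal T^{n-1}$, and so
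$$N^2\le C\mathcal G\,\mathcal T^{n-1}\le C(\log N+C)^n.$$
Thus $N\le C$, and $m\le C$.

**Step 3: if also $|\nabla\varphi|\le K$, then $N_2\le e^{C/t}$.** Put $\psi=|\nabla\varphi|^2$ and $\mathcal Q=\sum a_i|\nabla_{e_i}\nabla\varphi|^2$. The pointwise Bochner inequality [C1, (4.7)] gives
$$\Box\psi\le-\tfrac12\mathcal Q+C\mathcal T+C.$$
For $0<\epsilon\le1\le R$, let $m=\max\{t(\log^+N_2+\epsilon\psi)+f\}$, and suppose $m>\max f+K^2+R$. At a maximum point $t\log N\ge R$, and Lemma 4.2 applies to $h=h_0-\epsilon\psi$. At that point
$$\|\partial\psi\|^2\le C\mathcal Q,\qquad|\nabla\psi|\le CN,\qquad\mathcal G\le C\mathcal T,\qquad N\le C\mathcal Q.$$
The last bound holds because $a_i\ge c/N$. Multiply the inequality of Lemma 4.2 by $t$ and use (4.4) and (4.5). This gives
$$Af\mathcal T+\tfrac12\epsilon t\mathcal Q\le C_2f\mathcal T+C_2\epsilon^2t\mathcal Q+\frac{C_A\mathcal T}{tN}+\log N+C_A,$$
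where $C_2\ge1$ is independent of $A,\epsilon,R$.

Choose $\epsilon=1/(4C_2)$, then $A=C_2+1$, then $R\ge C_A$. Since $tN\ge R$, we get $t\mathcal Q\le C(1+\log N)$. Since $t\ge1/\log N$, it follows that $N\le C(1+\log N)^2$. Thus $N\le C$, and $m\le C$.

**Step 4.** We now have bounds for $\varphi,\dot\varphi,\nabla\varphi,\nabla^2\varphi$ at positive times. So $\omega_\varphi$ is uniformly equivalent to $\omega$, and (1.1) is concave and uniformly parabolic. The interior Evans–Krylov estimate [C2, Theorem 5.1] and Schauder estimates give all higher bounds, as in [C1, Lemma 6.1]. ∎

## 5. Proofs of Theorems A, B and C

We use the first two assertions of Theorem D, which are proved independently in §6.

### The semigroup

Put $T_0=\nu_0$. By Lemma 2.1(a) and Corollary 3.2, every $u\in\mathcal H$ satisfies
$$S_tu\ge u-\varepsilon(t)\quad(t\le T_0),\qquad\mathrm{osc}\,S_tu\le C_0\quad(t\ge T_0), \tag{5.1}$$
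where $\varepsilon(t)=C_0t-nt\log t$. For the second bound, apply the corollary to $S_{t-T_0}u$ minus its maximum.

Let $u\in\mathrm{PSH}$, and let $u_j\in\mathcal H$ decrease to $u$. If $h>u$ is continuous, then $u_j<h$ for large $j$. Hence
$$S_tu=\lim_j S_tu_j=\inf\{S_th:h\in\mathcal H,\ h>u\}$$
does not depend on the sequence. By (5.1), iterated, $S_tu\in\mathrm{PSH}$. Monotonicity, (5.1) and the law $S_tS_s=S_{t+s}$ pass to the limit.

If $S_su$ is bounded, then the $S_su_j$ are uniformly bounded. Proposition 4.1 then shows that $S_tu$ is a smooth solution for $t>s$.

### Upper bounds for $\tau$

Let $T>\nu(u)/2$. By Lemma 2.1(b), the functions $u_j-\max u_1$ satisfy (2.2) with some $\nu<2T$ and a fixed $K$. By Corollary 3.2, $S_Tu$ is bounded. So $\tau(u)\le\nu(u)/2$.

Suppose (K$_p$) holds and $t>p\lambda(u)$. By (4.3), $\varphi=S_tu_j$ satisfies $\mathrm{MA}(\varphi)\le Ce^{(\varphi-u)/t}$. Hence
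$$c\le e^{(\min\varphi+1)/t}\,\|e^{-u/t}\|_{L^p},$$
which bounds $\min\varphi$ from below independently of $j$. So $\tau(u)\le p\lambda(u)$. By Theorem D, $\tau\le2\lambda$ always, and $\tau\le\lambda$ if $n=2$ or $J$ is integrable.

### The lower bound for $\tau$

Write $d^c=\frac12Jd$. Then $dd^cw=i\partial\bar\partial w+\alpha+\bar\alpha$, where $\alpha$ has type $(2,0)$ and $|\alpha|\le C|\nabla w|$. Each form $\alpha^l\wedge\bar\alpha^l$ is positive. Therefore, as noted in [CTW, §1] following Delanoë,
$$(dd^cw)^n\ge(i\partial\bar\partial w)^n\quad\text{when }i\partial\bar\partial w\ge0.$$
We claim that for $\varphi\in\mathcal H$ with $\varphi\le0$, and for $k\ge1$,
$$\int_{\{\varphi>-k\}}\omega_\varphi^n\le Ck^n. \tag{5.2}$$

A small coordinate ball $B$ has a defining function $\rho$ with $i\partial\bar\partial\rho\ge\omega$ on $B$ and $\rho\le-1$ on $\frac12B$. Let $w$ be a regularized maximum of $\varphi+\rho-2$ and $(k+5)\rho$. It equals the first function on $\frac12B\cap\{\varphi>-k\}$ and the second near $\partial B$. By Stokes' theorem,
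$$\int_{\frac12B\cap\{\varphi>-k\}}\omega_\varphi^n\le\int_B(dd^cw)^n=(k+5)^n\int_B(dd^c\rho)^n.$$
This proves (5.2).

Now suppose $S_tu$ is bounded. After subtracting a constant, $\varphi_s=S_su_j$ satisfies $\varphi_s\le0$ for $s\le t$ and $\varphi_t\ge-K$, uniformly in $j$. Take $k$ large, so that $m=(k-K)/t\ge1$. If $u_j(x)<-k$, let $s_0<t$ be the last time at which $\varphi_{s}(x)=-k$. Then
$$\int_{s_0}^te^{\dot\varphi_s(x)}ds\ge e^m\int_{s_0}^t\big(1-m+\dot\varphi_s(x)\big)ds\ge e^m\big(t(1-m)+k-K\big)=te^m.$$
Integrate in $x$, use (5.2), and let $j\to\infty$. We obtain $\mathrm{vol}\{u<-k\}\le Ck^ne^{-k/t}$, so $\lambda(u)\le t$. Hence $\lambda(u)\le\tau(u)$.

If $0<\gamma<\nu(u)$, then $u\le\gamma\log d(x,\cdot)$ near some point $x$, so $\lambda(u)\ge\gamma/(2n)$. This completes parts 1 and 2 of Theorem B.

### Existence, uniqueness and stability

The bounds $u-\varepsilon(t)\le S_tu\le S_tu_j$ show that $S_tu\to u$ pointwise and in $L^1$ as $t\to0$. By Dini's theorem the convergence is uniform if $u$ is continuous. If $\nu(u)=0$, then $\tau(u)=0$, which proves existence in Theorem A.

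Suppose $v_j\to u$ in $L^1$ within PSH, and $S_tv_j\to\psi_t$ pointwise, where $\psi$ is a smooth solution on $M\times(0,T)$. We claim that $\psi_t=S_tu$; compare [DL].

By Hartogs' lemma, $\psi_t\le S_th$ for every $h\in\mathcal H$ with $h>u$. So $\psi_t\le S_tu$. By (5.1), $\psi_s\ge u-\varepsilon(s)$ almost everywhere, hence everywhere. Thus
$$\psi_{s+t}=S_t\psi_s\ge S_tu-\varepsilon(s).$$
Letting $s\to0$ proves the claim.

If $\psi$ is any smooth solution with $\psi_t\to u$ in $L^1$, apply the claim with $v_j=\psi_{1/j}$. This gives $\psi_t=S_tu$, which is uniqueness. It also gives $\tau(u)=0$, and hence $\nu(u)=0$. Theorem A follows.

For part 3 of Theorem B, Lemma 2.1(b) and Corollary 3.2 bound $S_tv_j$ uniformly, for each $t>0$ and all large $j$. By Proposition 4.1, every subsequence has a further subsequence converging in $C^\infty_{\rm loc}$ to a solution. By the claim, the limit is $S_tu$.

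### Convergence

By (5.1) and Proposition 4.1, for $t\ge T_0+1$ the forms $\omega_{S_tu}$ are uniformly positive and uniformly bounded in every $C^k$, independently of $u$. The function $w=S_tu-\varphi_\infty-bt$ solves
$$\dot w=\int_0^1\mathrm{tr}_{\omega_{\varphi_\infty+sw}}(i\partial\bar\partial w)\,ds.$$
This is a linear, uniformly parabolic equation with no zeroth-order term, and its coefficients are bounded in every $C^k$ independently of $u$.

The parabolic Harnack inequality gives $\mathrm{osc}\,w_{t+1}\le e^{-\eta}\,\mathrm{osc}\,w_t$ with a uniform $\eta>0$. The intervals $[\min w_t,\max w_t]$ are nested, so they shrink exponentially to a point $c(u)$. Schauder estimates for $w-c(u)$ prove Theorem C. ∎

## 6. Cases where (K$_p$) holds

Cover $M$ by finitely many balls $\frac12B$, where each $B$ is a coordinate ball of small radius $r$. Use holomorphic coordinates if $J$ is integrable.

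Let $\varphi\in\mathcal H$ attain its minimum at $x_0\in\frac12B$, and let $\delta$ be the norm in (K$_p$). Fix a small $\epsilon$ with $\epsilon\, i\partial\bar\partial|x-x_0|^2\le\omega/2$. Put
$$w=\varphi-\min\varphi+\epsilon|x-x_0|^2,\qquad s_0=\epsilon r^2/8,\qquad U_s=\{x\in B:w\le s\}.$$
For $s\le s_0$, the set $U_s$ is compact and contained in $\{\varphi\le\min\varphi+1\}$.

**The case $p=2$.** This is the Cheng–Yau argument, as used in [B2, CTW]. Let $\Sigma\subset U_{s_0}$ be the set where $w$ has a supporting plane of slope at most $s_0/(2r)$. Every such slope occurs, so $\int_\Sigma\det D^2w\ge c$. On $\Sigma$, (2.1) gives $0\le D^2w(e,\bar e)\le|e|^2+H\varphi(e)$. Since $D^2w\ge0$ there,
$$\det D^2w\le C\det\big(D^2w(e_i,\bar e_j)\big)^2\le C\,\mathrm{MA}(\varphi)^2.$$
Hence $\delta\ge c$.

**A comparison function.** For smooth $f>0$, the Dirichlet problem
$$(i\partial\bar\partial v)^n=f\omega^n\ \text{ in }2B,\qquad v=0\ \text{ on }\partial(2B),$$
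has a plurisubharmonic solution that is smooth up to the boundary. This is [P1, Theorem 1], with the second-order estimate as corrected in [CTW]. For integrable $J$ it is due to Caffarelli, Kohn, Nirenberg and Spruck.

Choose $f>\mathrm{MA}(\varphi)$ on $U_s$, with $f$ arbitrarily close to $1_{U_s}\mathrm{MA}(\varphi)$ in $L^p$. Then
$$v\le w-s\quad\text{on }B. \tag{6.1}$$
Indeed, a negative minimum of $w-s-v$ would lie in $U_s$. At that point $\omega_\varphi\ge i\partial\bar\partial w\ge i\partial\bar\partial v$, contradicting the choice of $f$.

**Integrable $J$.** Kołodziej's estimate [K] states that $\|v\|_\infty\le C_p\|f\|_{L^p}^{1/n}$ for $p>1$. With (6.1) at $x_0$, it gives $s_0\le C\delta^{1/n}$.

**The case $n=2$.** We adapt Błocki's integration by parts [B1] and iterate as in [GP]. Let $\rho$ be a quadratic defining function of $2B$ with $i\partial\bar\partial\rho\ge\omega$ and $|\rho|+|\nabla\rho|\le Cr$. Put $E=\int_{2B}|\nabla v|^2$. The forms $dv\wedge d^c\rho$ and $d\rho\wedge d^cv$ have the same $(1,1)$-part. So Stokes' theorem gives, with constants independent of $r$,
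$$\begin{aligned}cE&\le\int dv\wedge d^cv\wedge dd^c\rho=\int dv\wedge d^c\rho\wedge dd^cv\le\int d\rho\wedge d^cv\wedge dd^cv+CrE\\&=-\int\rho\,(dd^cv)^2+CrE\le C\int f+CrE.\end{aligned}$$
Fix $r$ small. Then $E\le C\int f$.

Plurisubharmonic functions lie in $L^q_{\rm loc}$ for all $q<\infty$ [P2, §2.2]. It follows that $\|v\|_{L^q(B)}\le C_q\|v\|_{L^1(2B)}$ for all negative plurisubharmonic $v$. Otherwise there would be such $v_j$ with $L^1$ norm $1$ and $L^q$ norm at least $4^j$, and $\sum2^{-j}v_j$ would not be in $L^q_{\rm loc}$. With Poincaré's inequality we get $\|v\|_{L^q(B)}^2\le C\int f$.

Take $q=4p/(p-1)$ and $y(s)=|U_s|^{2/q}$. By (6.1) and Hölder's inequality,
$$\sigma^2y(s-\sigma)\le C\delta\,y(s)^2\qquad(0<\sigma<s\le s_0).$$
So $y_j=y\big((1+2^{-j})s_0/2\big)$ satisfies $y_{j+1}\le C\delta4^jy_j^2$. If $\delta$ is below a uniform threshold, then $y_j\to0$. This is impossible, since $U_{s_0/2}$ is a neighbourhood of $x_0$. ∎

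## 7. Failure of (K$_p$) in real dimension six

Let $G=\mathbb C^2\times\mathbb C$, with points $x=(z,w)$, and write $z\wedge z'=z_1z_2'-z_2z_1'$. Give $G$ the group law
$$(z,w)(z',w')=(z+z',\,w+w'+\overline{z\wedge z'}).$$
Declare the left-invariant forms $dz_1,dz_2$ and $\vartheta=dw-\overline{z\wedge dz}$ to be a unitary $(1,0)$-coframe. Let $M$ be the left quotient of $G$ by the Gaussian integer points. This is the Iwasawa manifold, with a non-integrable $J$.

The $(1,0)$-vectors and the complex Hessian are
$$e=\zeta\cdot\partial_z+\sigma\partial_w+(z\wedge\zeta)\partial_{\bar w},\qquad Hu(e)=D^2u(e,\bar e). \tag{7.1}$$
Write $\det Hu=(i\partial\bar\partial u)^3/\omega^3$. Since $d\bar\vartheta=-2dz_1\wedge dz_2$, the $(2,0)$-part of $dd^cu$ is $-iu_{\bar w}\,dz_1\wedge dz_2$. Hence
$$(dd^cu)^3=\big(\det Hu+|u_w|^2u_{w\bar w}\big)\omega^3. \tag{7.2}$$
By Stokes' theorem, compactly supported changes of $u$ preserve the integral of (7.2). We first move almost all the mass from the first term to the second. We then amplify this loss by self-similarity.

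**Cells.** Left translations preserve $J$. So do the maps $(z,w)\mapsto(Az,\overline{\det A}\,w+l(z))$, with $A\in GL_2(\mathbb C)$ and $l$ complex linear. Their compositions $\Phi$ are real affine, with constant Jacobian $|\Phi|$.

Let $u$ be smooth and strictly plurisubharmonic, and let $x\in G$. By completing the square and scaling, we find such a $\Phi$ and a $\mu>0$ with $\Phi(0)=x$, for which $\hat u=\mu^{-1}u\circ\Phi$ has $i\partial\bar\partial\hat u(0)=\omega$. Call the ellipsoid $\Phi(B_r)$ the *cell* of size $a=\mu r^2$ at $x$. For small $a$, the integral of $\det Hu$ over it is comparable to $a^3$.

Let $X$ be a compact subset of an open set $U$, and let $a$ be small depending on $u,X,U$. Take a maximal family of disjoint cells of size $a$ centred in $X$, with $N$ members. The concentric cells of size $9a$ cover $X$, so
$$c\int_X\det Hu\le Na^3\le C\int_U\det Hu. \tag{7.3}$$
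In this section $c$ and $C$ are absolute constants. Put $D_s=\{|z|\le s,\ |w|\le s^2\}$.

**Lemma 7.1.** *For every $\epsilon>0$ there is a smooth strictly plurisubharmonic $u\le|x|^2$, equal to $|x|^2$ outside a compact subset of $\mathrm{int}\,D_2$, with $\int_{D_2}\det Hu<\epsilon$.*

*Proof.* We show that any smooth strictly plurisubharmonic $u$ can be lowered inside a cell of small size $a$, staying in this class, so that $\int\det Hu$ drops by $ca^3$. By (7.3), a fixed fraction of $\int_{D_2}\det Hu$ can then be removed. Iterating from $|x|^2$ proves the lemma.

Normalize the cell to $B_r$, with $i\partial\bar\partial u(0)=\omega$. Subtract an affine function so that $Du(0)=0$. In the coordinates $x/r$, the operator $H$ becomes a multiple of the operator $H_r$ given by (7.1) with $z\wedge\zeta$ multiplied by $r$. In these coordinates put
$$\varrho^2=(|w|^2+|z|^6)^{1/3}+|z|^2,\qquad\|e\|^2=\frac{|\zeta|^2}{\varrho^2}+\frac{|\sigma|^2}{\varrho^6},\qquad\psi=\log(\varrho+\delta),\quad\delta=Kr.$$

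The function $\varrho$ is homogeneous of degree one under $(z,w)\mapsto(tz,t^3w)$. Away from $0$, for the standard complex structure, $\log\varrho$ is plurisubharmonic and $\varrho^2$ is strictly plurisubharmonic. On $\{\varrho\ge\delta\}$, the first two derivatives of $\psi$ with respect to $\log\varrho$ are at least $\delta/(4\varrho)$. So for $K\ge1$, homogeneity gives on this set
$$H_0\psi(e)\ge c\,\frac\delta\varrho\|e\|^2,\qquad|H_r\psi(e)-H_0\psi(e)|\le C\,\frac r\varrho\|e\|^2.$$
Fix $K$ so large that $H_r\psi\ge0$ there.

Let $\tilde\psi$ be a regularized maximum of $\psi$ and $\log3\delta$, constant on $\{\varrho\le\delta\}$ and equal to $\psi$ on $\{\varrho\ge3\delta\}$. Put $\phi=\chi_0(\tilde\psi-1)$, where $\chi_0\in C_c^\infty(B_1)$ is a cutoff equal to $1$ on $B_{1/2}$. For small $r$ we have $\phi\le0$ and $H_r\phi\ge-C$. So $u'=u+\kappa r^2\phi(x/r)$ is strictly plurisubharmonic for a small absolute $\kappa>0$.

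The rescaled set $\{|z|\le\delta,\ 27\delta^3\le|w|\le64\delta^3\}$ has volume $c\delta^{10}$. On it $|\psi_w|\ge c\delta^{-3}$ and $\psi_{w\bar w}\ge c\delta^{-6}$. Since $u_w=O(r)$,
$$\int_{B_r}|u'_w|^2u'_{w\bar w}\ge c\,r^6\delta^{10}(r\delta^{-3})^2\delta^{-6}=cK^{-2}r^6.$$
The same integral for $u$ is $O(r^8)$. By (7.2), $\int\det Hu$ drops by $cr^6$, which is $ca^3$ before normalization. ∎

Call $v$ *admissible* if it is smooth and plurisubharmonic near $D_2$ and $\max_{D_2}v-\max_{D_1}v\le1$. A *trap* is a bounded upper semicontinuous $f\ge0$, supported in $D_2$, such that every admissible $v$ satisfies $\det Hv\le f$ at some point of $D_2$.

**Lemma 7.2.** *For some $p>1$ there are traps of arbitrarily small $L^p$ norm.*

*Proof.* Take $u$ from Lemma 7.1. Then $u\le2$ on $D_1$ and $u\ge4$ on $\partial D_2$. For admissible $v$, the maximum of $v-u$ over $D_2$ is therefore attained at a point $y$ of the compact set $X=D_2\cap\{u\le3\}\subset\mathrm{int}\,D_2$. There $Hv\le Hu$. So a large multiple of $1_{D_2}$ is a trap.

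By (7.3), cover $X$ by $N\le C\epsilon a^{-3}$ cells $\Phi_i(B_{r_i})$ of small size $a$. Take one that contains $y$, drop the index, and put $\hat v=\mu^{-1}v\circ\Phi$. Write $\hat u=q+|x|^2+O(|x|^3)$, where $q$ is the real part of a polynomial in $(z,w)$ of degree at most two. Then $Hq=O(|x|)$. If $a$ is small, depending only on $u$, the function $v_1=\hat v-q+|x|^2$ satisfies
$$Hv_1\ge H\hat v\ \text{ on }B_{10r},\qquad\sup_{B_{10r}}v_1-\sup_{B_r}v_1\le Cr^2.$$
The second bound holds because $\hat v-\hat u$ attains its maximum in $B_r$.

By (7.1), $v_1$ is plurisubharmonic in the usual sense on each plane $\mathbb Cz_0\times\mathbb C$. Hence
$$m(t)=\max\{v_1:|z|\le tr,\ |w|\le t^3r\}\qquad(0<t\le2)$$
is convex in $\log t$, and $m(2r)-m(r)\le m(2)-m(1)\le Cr^2$. The set defining $m(r)$ is $D_{r^2}$, and the set defining $m(2r)$ contains $D_{2r^2}$. So $(Cr^2)^{-1}v_1(r^2z,r^4w)$ is admissible.

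Put $\Psi_i(z,w)=\Phi_i(r_i^2z,r_i^4w)$. These maps preserve $J$. The previous paragraph shows that if $f$ is a trap, then so is
$$f'=\sum_{i=1}^N(Ca)^3\,|\Psi_i|^{-1}\,f\circ\Psi_i^{-1}.$$
Moreover,
$$\|f'\|_{L^p}\le\Big(\sum_{i=1}^N(Ca)^3|\Psi_i|^{1/p-1}\Big)\|f\|_{L^p}.$$
At $p=1$ the factor in parentheses is at most $C\epsilon$. Fix $\epsilon$ so that this is less than $1$, and then fix $u$ and the cells. The factor is still less than $1$ for some $p>1$. Now iterate $f\mapsto f'$. ∎

*End of the proof of Theorem D.* Push a trap $f$ down to $M$ by summing over the fibres. Majorize the result by a smooth $\tilde f>0$. By Lemma 7.2, $\|\tilde f\|_{L^p}$ can be made arbitrarily small.

By [CTW] there are $\varphi\in\mathcal H$ and $b'\in\mathbb R$ with $\mathrm{MA}(\varphi)=e^{b'}\tilde f$. Lift $\varphi$ to $G$. By (7.1), $i\partial\bar\partial|x|^2\ge\omega$. By Lemma 2.1(a), $(\varphi+|x|^2)/C$ is therefore admissible for an absolute $C$. So at some point
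$$e^{b'}\tilde f\le\det H(\varphi+|x|^2)\le C^3f\le C^3\tilde f.$$
Hence $\|\mathrm{MA}(\varphi)\|_{L^p}\le C^3\|\tilde f\|_{L^p}$, which is arbitrarily small. ∎

## References

[B1] Z. Błocki, *Estimates for the complex Monge–Ampère operator*, Bull. Polish Acad. Sci. Math. 41 (1993).

[B2] Z. Błocki, *On uniform estimate in Calabi–Yau theorem*, Sci. China Ser. A 48 (2005).

[BK] Z. Błocki, S. Kołodziej, *On regularization of plurisubharmonic functions on manifolds*, Proc. Amer. Math. Soc. 135 (2007).

[C1] J. Chu, *The parabolic Monge–Ampère equation on compact almost Hermitian manifolds*, arXiv:1607.02608.

[C2] J. Chu, *$C^{2,\alpha}$ regularities and estimates for nonlinear elliptic and parabolic equations in geometry*, Calc. Var. PDE 55 (2016).

[CTW] J. Chu, V. Tosatti, B. Weinkove, *The Monge–Ampère equation for non-integrable almost complex structures*, J. Eur. Math. Soc. 21 (2019); arXiv:1603.00706.

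[D] Q.-T. Dang, *Singularities of the Chern–Ricci flow*, arXiv:2305.16461.

[DGL] E. Di Nezza, V. Guedj, C. H. Lu, *Geometric smoothing by the Kähler–Ricci flow*, arXiv:2607.08325.

[DL] E. Di Nezza, C. H. Lu, *Uniqueness and short time regularity of the weak Kähler–Ricci flow*, arXiv:1411.7958.

[GP] B. Guo, D. H. Phong, *On $L^\infty$ estimates for fully non-linear partial differential equations*, Ann. of Math. 200 (2024).

[GZ] V. Guedj, A. Zeriahi, *Regularizing properties of the twisted Kähler–Ricci flow*, arXiv:1306.4089.

[HL] F. R. Harvey, H. B. Lawson, *Potential theory on almost complex manifolds*, Ann. Inst. Fourier 65 (2015).

[HLP] F. R. Harvey, H. B. Lawson, S. Pliś, *Smooth approximation of plurisubharmonic functions on almost complex manifolds*, arXiv:1411.7137.

[K] S. Kołodziej, *The complex Monge–Ampère equation*, Acta Math. 180 (1998).

[Kr] N. V. Krylov, *On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients*, Probab. Theory Related Fields 117 (2000).

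[P1] S. Pliś, *The Monge–Ampère equation on almost complex manifolds*, Math. Z. 276 (2014).

[P2] S. Pliś, *Monge–Ampère operator on four dimensional almost complex manifolds*, arXiv:1305.3461.

[Q] X. Qin, *Failure of the local decay formula for Arnold multiplicities under twisted Kähler–Ricci flow*, arXiv:2608.30302.

[ST] G. Székelyhidi, V. Tosatti, *Regularity of weak solutions of a complex Monge–Ampère equation*, Anal. PDE 4 (2011).

[T] T. D. Tô, *Regularizing properties of complex Monge–Ampère flows II: Hermitian manifolds*, arXiv:1701.04023.

[Z] T. Zheng, *An almost complex Chern–Ricci flow*, arXiv:1703.06295.
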